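\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\spann}{\mathrm{span}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dd}{\mathrm{d}}

\title{Gram determinants and a short proof\\ of the Lyons--Peres completeness conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Theorem \ref{thm-main}, conjectured by Lyons and Peres and first proved by Bufetov, Qiu and Shamov: almost every configuration of a determinantal point process governed by an orthogonal projection is a uniqueness set for the range of the projection. The theorem follows by Fatou's lemma from one inequality, Lemma \ref{lem-key}. The random constant in that inequality is an averaged ratio of Gram determinants, and Lemma \ref{lem-dist} computes its mean by adding one atom to the measure in a Fredholm series. No conditional measures, Palm measures or martingales are needed.
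\end{abstract}

\section{Introduction}

\subsection{Gaussian zeros and functions in the Bergman space}

Let $\xi_0,\xi_1,\dots$ be independent standard complex Gaussian variables, and let $Z$ be the set of zeros of $\sum_n\xi_nz^n$ in the unit disc $\D$. Peres and Vir\'ag \cite{PV} showed that $Z$ is the determinantal point process governed by the reproducing kernel $\pi^{-1}(1-z\bar w)^{-2}$ of the Bergman space $A^2(\D)$ of square-integrable holomorphic functions. The following statement is therefore a special case of Theorem \ref{thm-main}.

\begin{theorem}[\cite{BQS}, \cite{LZ}]\label{thm-gaf}
With probability one, no nonzero function in $A^2(\D)$ vanishes on $Z$.
\end{theorem}

Our argument is easy to describe in this example. We show that every $f\in A^2(\D)$ vanishing on $Z\cap\{|z|\le r\}$ satisfies
\begin{equation}\label{eq-bergman}
|f(0)|^2\le D_r\int_{r<|z|<1}|f|^2\,\dd\mathrm{Leb},
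\end{equation}
where the random constant $D_r$ is the same for all $f$ and has mean at most $1/\pi$. As $r\to1$, the integral tends to zero, while the constants almost surely stay bounded along a subsequence. So a function vanishing on all of $Z$ has $f(0)=0$. The other Taylor coefficients are treated in the same way.

\subsection{An outline of the argument and of earlier work}

\subsubsection{The completeness conjecture}

Lyons and Peres conjectured that the reproducing kernels at the particles of a determinantal process span the whole underlying space, see \cite[Conjecture 4.6]{Lyons-ICM}. Lyons \cite{Lyons} had proved this for countable phase spaces, and Ghosh \cite{Ghosh} proved it for number rigid processes. The general case is due to Bufetov, Qiu and Shamov \cite{BQS}, and we know of no other proof of it.

The proof in \cite{BQS} goes through a description of conditional measures. Conditional kernels $K^{[X,B]}$ for bounded sets $B$ are built from Palm kernels and shown to have two local properties. These yield an operator-valued martingale, which converges by the Radon--Nikodym property of the trace class. The limit governs the process conditioned on an unbounded set, and completeness is deduced from its gap probability. That description has other uses, including tail triviality, which we do not reprove. For completeness alone, all of these steps can be dropped.

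\subsubsection{The mean distance to a random span}

We keep each particle in a bounded set $B$ with probability $t<1$. The resulting finite process has densities given by Gram determinants with respect to a suitable inner product. The squared distance from a vector $h$ to the span of the retained kernels is a ratio of two such determinants. On taking the expectation, the denominator cancels against the density, and what remains sums to $\|h\|^2$, whatever $B$ and $t$ are.

The ingredients of this computation are known. The formula for the densities goes back to Macchi \cite{Macchi}; for thinned processes see also Claeys and Glesner \cite{CG}. On a finite phase space, the mean distance formula is the expected projection identity for $L$-ensembles, see Fanuel, Schreurs and Suykens \cite{FSS} and Derezi\'nski, Khanna and Mahoney \cite{DKM}. Chen, Fang and Guo \cite[Lemma 7.4]{CFG} prove that finite identity using a rank-one perturbation, as we do here.

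The formula is also closely related to the identity $\E K^{[X,B]}=\chi_{E\setminus B}K\chi_{E\setminus B}$. This is due to Benjamini, Lyons, Peres and Schramm \cite{BLPS} for spanning trees and to Lyons \cite[Lemma 7.17]{Lyons} for discrete spaces, and it is derived from the local property in \cite{BQS}. It corresponds to the limiting case $t=1$ of Lemma \ref{lem-key}, with $h=K\varphi$ and $\varphi$ supported outside $B$.

What is new here is the observation that such a mean value, read as a bound on \emph{all} functions vanishing on the configuration at once, already implies completeness. None of the results just quoted is used below.

\subsection{Statement of the main results}

Let $E$ be a locally compact $\sigma$-compact Polish space with a $\sigma$-finite Radon measure $\mu$, and let $\Conf(E)$ be the space of locally finite configurations on $E$. We call a set bounded if it is relatively compact. Let $K$ be the orthogonal projection onto a closed subspace $H$ of the complex space $L^2(E,\mu)$. Assume that $K$ is locally trace class, that is, $\chi_BK\chi_B$ is trace class for each bounded Borel set $B$.

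The determinantal measure $\PP_K$ on $\Conf(E)$, constructed in \cite{Macchi,Soshnikov,ST}, satisfies
\begin{equation}\label{eq-def}
\E_{\PP_K}\prod_{x\in X}\bigl(1-\psi(x)\bigr)=\det\bigl(1-\sqrt\psi\,K\sqrt\psi\,\bigr)
\end{equation}
for all Borel functions $\psi\colon E\to[0,1]$ with bounded support. This defining formula is all we use about $\PP_K$.

Fix a Borel kernel $K(x,y)$ of the operator $K$ and put $K_x=K(\cdot,x)$. The values of a function $f\in H$ are understood as $f(x)=\langle f,K_x\rangle$; the null sets involved are dealt with in \S\ref{sec-kernels}.

\begin{theorem}[Bufetov--Qiu--Shamov]\label{thm-main}
For $\PP_K$-almost every configuration $X$, the linear span of $\{K_x:x\in X\}$ is dense in $H$.
\end{theorem}

Passing to orthogonal complements gives an equivalent statement.

\begin{corollary}\label{cor-uniq}
For $\PP_K$-almost every $X$, the only function in $H$ that vanishes on $X$ is zero.
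\end{corollary}

\subsubsection{The key lemma}

\begin{lemma}\label{lem-key}
Let $B\subset E$ be a bounded Borel set, let $0<t<1$ and let $h\in H$. There is a Borel function $D\colon\Conf(E)\to[0,\infty)$ with $\E_{\PP_K}D=\|h\|^2$ such that
\begin{equation}\label{eq-key}
|\langle f,h\rangle|^2\le D(X)\int_E(1-t\chi_B)\,|f|^2\,\dd\mu
\end{equation}
for every $X\in\Conf(E)$ and every $f\in H$ vanishing on $X\cap B$.
\end{lemma}

\subsubsection{The mean distance lemma}

With $B$, $t$, $h$ as above, let $A$ be the operator on $H$ defined by
\begin{equation}\label{eq-A}
\langle Af,f\rangle=\int_E(1-t\chi_B)\,|f|^2\,\dd\mu,\qquad f\in H.
\end{equation}
Since $1-t\le A\le1$, it is invertible; this is the only reason for taking $t<1$. For a finite configuration $S$, set
\begin{equation}\label{eq-d}
d(S)=\inf\bigl\{\|A^{-1/2}(h-v)\|:\ v\in\spann\{K_x:x\in S\}\bigr\}.
\end{equation}

\begin{lemma}\label{lem-dist}
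Let $X$ have law $\PP_K$, and let $Y$ be obtained from $X\cap B$ by keeping each particle independently with probability $t$. Then $\E\,d(Y)^2=\|h\|^2$.
\end{lemma}

\section{Reproducing kernels and Gram determinants}

This section contains only standard material. We write $u\otimes\bar u$ for the operator $f\mapsto\langle f,u\rangle u$. We use that the Fredholm determinant is multiplicative, and that $\det(1+L)=\prod_j(1+\lambda_j)$ for a self-adjoint trace class operator $L$ with eigenvalues $\lambda_j$, see \cite{Simon}.

\subsection{Reproducing kernels}\label{sec-kernels}

Let $(\varphi_j)$ be an orthonormal basis of the separable space $H$. For bounded $B$ we have $\int_B\sum_j|\varphi_j|^2\dd\mu=\tr(\chi_BK\chi_B)<\infty$. Hence the series $\sum_j\overline{\varphi_j(x)}\varphi_j$ converges in $H$ for almost every $x$. Since an integral operator determines its kernel almost everywhere, the sum equals $K_x$ for all $x$ outside a Borel null set $N$.

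Formula \eqref{eq-def} with $\psi=\chi_{N\cap B}$ shows that $X$ almost surely avoids $N$, so we may redefine $K_x=0$ for $x\in N$. Then $x\mapsto K_x$ is a Borel map into $H$, the function $\|K_x\|^2$ is integrable on bounded sets, and $x\mapsto\langle f,K_x\rangle$ is a representative of $f$ for every $f\in H$.

For $\psi$ as in \eqref{eq-def}, consider the positive trace class operator on $H$
\[
T_\psi=\int_E\psi(x)\,K_x\otimes\overline{K_x}\,\dd\mu(x),\qquad\langle T_\psi f,f\rangle=\int_E\psi\,|f|^2\,\dd\mu .
\]
If $M\colon H\to L^2(E,\mu)$ is multiplication by $\sqrt\psi$, then $M^*M=T_\psi$ and $MM^*=\sqrt\psi K\sqrt\psi$. These operators have the same nonzero eigenvalues, so \eqref{eq-def} becomes
\begin{equation}\label{eq-defH}
\E_{\PP_K}\prod_{x\in X}\bigl(1-\psi(x)\bigr)=\det(1-T_\psi).
\end{equation}

\subsection{The Fredholm series}

The operator in \eqref{eq-A} is $A=1-T_{t\chi_B}$, so $\det A$ is defined. For $u_1,\dots,u_n\in H$, let
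\[
G(u_1,\dots,u_n)=\det\bigl[\langle A^{-1}u_i,u_k\rangle\bigr]_{i,k=1}^n
\]
be the Gram determinant of the vectors $A^{-1/2}u_i$, with $G=1$ for $n=0$. It is symmetric and nonnegative, and it vanishes when two arguments coincide. The ``base times height'' formula for Gram determinants gives
\begin{equation}\label{eq-height}
G(h,K_{x_1},\dots,K_{x_n})=d(\{x_1,\dots,x_n\})^2\,G(K_{x_1},\dots,K_{x_n}).
\end{equation}
If the vectors $K_{x_i}$ are linearly dependent, both sides are zero.

\begin{lemma}\label{lem-fred}
If $\sigma$ is a finite positive Borel measure on $H$ with $\int\|u\|^2\dd\sigma(u)<\infty$, then
\begin{equation}\label{eq-fred}
\det\Bigl(A+\int_Hu\otimes\bar u\,\dd\sigma(u)\Bigr)=\det A\,\sum_{n=0}^\infty\frac1{n!}\int_{H^n}G\,\dd\sigma^{\otimes n}.
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side equals $\det A\cdot\det(1+L)$, where $L=A^{-1/2}\bigl(\int u\otimes\bar u\,\dd\sigma\bigr)A^{-1/2}$ is positive and trace class. Choose an orthonormal basis $(e_j)$ of $H$ with $Le_j=\lambda_je_j$, and put $a_j(u)=\langle A^{-1/2}u,e_j\rangle$. Then $\int a_j\overline{a_k}\,\dd\sigma=\langle Le_k,e_j\rangle=\lambda_j\delta_{jk}$. By the Cauchy--Binet formula,
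\[
G(u_1,\dots,u_n)=\sum_{j_1<\dots<j_n}\bigl|\det[a_{j_k}(u_i)]_{i,k=1}^n\bigr|^2 .
\]
By orthogonality of the functions $a_j$, each summand has integral $n!\,\lambda_{j_1}\cdots\lambda_{j_n}$. The series in \eqref{eq-fred} therefore sums to $\prod_j(1+\lambda_j)=\det(1+L)$.
\end{proof}

\section{The mean distance: proof of Lemmata \ref{lem-dist} and \ref{lem-key}}

\subsection{Proof of Lemma \ref{lem-dist}}

Let $\nu=t\chi_B\,\mu$. We apply Lemma \ref{lem-fred} twice.

First we find the law of $Y$. Let $g\colon E\to[0,1]$ be a Borel function. Averaging over the thinning and using \eqref{eq-defH}, we get
\[
\E\prod_{y\in Y}g(y)=\E_{\PP_K}\prod_{x\in X}\bigl(1-t\chi_B(x)(1-g(x))\bigr)=\det\bigl(A+T_{t\chi_Bg}\bigr).
\]
Expand the last determinant by \eqref{eq-fred}, taking for $\sigma$ the image of $g\nu$ under $x\mapsto K_x$. We obtain
\begin{equation}\label{eq-law}
\E F(Y)=\det A\,\sum_{n=0}^\infty\frac1{n!}\int_{E^n}F(\{x_1,\dots,x_n\})\,G(K_{x_1},\dots,K_{x_n})\,\dd\nu^{\otimes n}
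\end{equation}
for all functions of the form $F(S)=\prod_{x\in S}g(x)$. Such functions determine the law of a finite point process, because step functions $g$ give the joint generating functions of the numbers of particles in disjoint sets. Hence \eqref{eq-law} holds for all nonnegative Borel $F$.

Now let $\sigma$ be the image of $\nu$ itself under $x\mapsto K_x$, so that $A+\int u\otimes\bar u\,\dd\sigma=1$. The function $d$ is Borel, since the infimum in \eqref{eq-d} may be taken over combinations with rational complex coefficients. Taking $F=d^2$ in \eqref{eq-law} and using \eqref{eq-height}, we get
\begin{equation}\label{eq-mean}
\E\,d(Y)^2=\det A\,\sum_{n=0}^\infty\frac1{n!}\int_{H^n}G(h,u_1,\dots,u_n)\,\dd\sigma^{\otimes n}.
\end{equation}
To sum this series, add to $\sigma$ a unit atom at $h$. As $G$ is symmetric and vanishes when $h$ occurs twice, for $n\ge1$ we have
\[
\int G\,\dd(\sigma+\delta_h)^{\otimes n}-\int G\,\dd\sigma^{\otimes n}=n\int G(h,u_1,\dots,u_{n-1})\,\dd\sigma^{\otimes(n-1)} .
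\]
Thus the right-hand side of \eqref{eq-mean} is the difference of the expansions \eqref{eq-fred} for $\sigma+\delta_h$ and for $\sigma$, that is,
\[
\E\,d(Y)^2=\det(1+h\otimes\bar h)-1=\|h\|^2. \tag*{\qedsymbol}
\]

\subsection{Proof of Lemma \ref{lem-key}}

Let $D(X)$ be the average of $d(Y)^2$ over the thinning:
\[
D(X)=\sum_{S\subset X\cap B}t^{\#S}(1-t)^{\#(X\cap B)-\#S}\,d(S)^2 .
\]
By Lemma \ref{lem-dist}, $\E_{\PP_K}D=\|h\|^2$. Suppose that $f\in H$ vanishes on $X\cap B$, and let $S\subset X\cap B$. Every $v\in\spann\{K_x:x\in S\}$ is orthogonal to $f$, so
\[
|\langle f,h\rangle|=|\langle f,h-v\rangle|\le\|A^{1/2}f\|\,\|A^{-1/2}(h-v)\| .
\]
Taking the infimum over $v$ gives $|\langle f,h\rangle|^2\le d(S)^2\langle Af,f\rangle$. Averaging over $S$ and recalling \eqref{eq-A}, we obtain \eqref{eq-key}. \qed

\section{Proof of Theorem \ref{thm-main}}

Choose bounded Borel sets $B_n\uparrow E$ and numbers $t_n\uparrow1$ in $(0,1)$. Fix $h\in H$, and let $D_n$ be the function given by Lemma \ref{lem-key} for $B_n$, $t_n$ and $h$. By Fatou's lemma,
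\[
\E_{\PP_K}\liminf_{n\to\infty}D_n\le\|h\|^2,
\]
so $\liminf_nD_n(X)<\infty$ for almost every $X$. Take such an $X$, and let $f\in H$ be any function vanishing on $X$. For all $n$,
\[
|\langle f,h\rangle|^2\le D_n(X)\int_E(1-t_n\chi_{B_n})\,|f|^2\,\dd\mu .
\]
The integral tends to zero by dominated convergence, and $D_n(X)$ is bounded along a subsequence. Hence $\langle f,h\rangle=0$.

The exceptional set of configurations depends on $h$ but not on $f$. Letting $h$ run through a countable orthonormal basis of $H$, we conclude that, for almost every $X$, each $f\in H$ vanishing on $X$ is zero. This proves Corollary \ref{cor-uniq} and Theorem \ref{thm-main}. \qed

\begin{remark*}
Let $W\subset E$ be any Borel set. Run the same argument with $B_n\uparrow W$ and put $D_W=\liminf_nD_n$. Then $\E_{\PP_K}D_W\le\|h\|^2$ and, almost surely,
\[
|\langle f,h\rangle|^2\le D_W(X)\int_{E\setminus W}|f|^2\,\dd\mu\quad\text{for all $f\in H$ vanishing on $X\cap W$.}
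\]
Theorem \ref{thm-main} is the case $W=E$. Inequality \eqref{eq-bergman} is the case $H=A^2(\D)$, $W=\{|z|\le r\}$, $h\equiv1/\pi$.
\end{remark*}

\end{document}
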